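# Fundamental Solutions in Closed Form for the Chaplygin Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fundamental solutions of the Tricomi operator come from the hypergeometric function $F(1/6,1/6;1;\zeta)$. We determine all analytic $K$ for which the corresponding function for $K(y)\partial_x^2+\partial_y^2$ satisfies a linear differential equation in $x$ with polynomial coefficients. They are the solutions of the stationary Korteweg–de Vries equations and of the string equations of Painlevé type. Under a condition on periods, a nonlinear differential equation forces a linear one. Among polynomials $K$, only the powers $c(y-y_1)^m$ admit any algebraic differential equation. The hodograph equation of a polytropic gas admits none.

## 1. Introduction

The Chaplygin operator
$$\mathcal T_K=K(y)\frac{\partial^2}{\partial x^2}+\frac{\partial^2}{\partial y^2}\tag{1.1}$$
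is elliptic where $K>0$ and hyperbolic where $K<0$. It governs plane potential flow in hodograph variables, and for $K=y$ it is the Tricomi operator. We ask for which $K$ its fundamental solutions can be written in closed form. Throughout, $K\not\equiv0$ is holomorphic in a simply connected domain $\Omega\subset\mathbb C$.

We first recall the known formulas. On a small disc where $K\neq0$, put
$$\rho=(-K)^{1/4},\qquad dz=\rho^2dy,\qquad V=\frac{\rho''}{\rho}=\frac{5K_y^2-4KK_{yy}}{16K^3}.\tag{1.2}$$
Primes denote $d/dz$. Then $\mathcal T_K(\rho^{-1}v)=\rho^3(v''-v_{xx}-Vv)$. With $t=x-x_0$, the *Riemann function* $R(t,z,z_0)$ is the holomorphic solution of
$$R_{tt}=R_{zz}-V(z)R,\qquad R=1\ \text{ on }\ t=\pm(z-z_0).$$
In the hyperbolic region, restricting $\pm R/2\rho(y)\rho(y_0)$ to a characteristic angle gives a fundamental solution. In the elliptic region, $R/\rho$ is, up to a constant, the coefficient of the logarithm in every fundamental solution [G, Chs. 4, 5].

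For $K=y^m$, $m\neq-2$, one has
$$R=F\Big(\beta,1-\beta;1;\frac{t^2-(z-z_0)^2}{4zz_0}\Big),\qquad \beta=\frac m{2m+4}.\tag{1.3}$$
When $m=1$, Pfaff's transformation turns this into the function from which Barros-Neto and Gelfand [BG] built their four global fundamental solutions.

To prove that such a formula does not exist, we need a definition. Call a function $f(t)$ *holonomic* if it satisfies a nontrivial linear differential equation with polynomial coefficients. Call it *differentially algebraic* if $Q(t,f,f_t,\dots,\partial_t^Nf)=0$ for some polynomial $Q\ne0$. We say that $R$ has one of these properties if $t\mapsto R(t,z,z_0)$ has it for every $(z,z_0)$ in some nonempty open set. The equation may depend arbitrarily on $(z,z_0)$.

The second class contains the elementary, hypergeometric, Heun, elliptic and Painlevé functions. It is closed under algebraic operations, composition, inversion and indefinite integration. So if $R$ is not differentially algebraic, no finite formula of this kind represents it. Infinite series and definite integrals are not excluded.

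Call $K$ *integrable* if there are $p\in\mathbb C[\lambda]$ and a nonzero polynomial $b(z,\lambda)$ in $\lambda$, with coefficients holomorphic in $z$, such that
$$b'''=4(V+\lambda)b'+2V'b+2p(\lambda).\tag{1.4}$$
In terms of $B=b/\rho^2$, this reads
$$B_{yyy}+2\lambda(2KB_y+K_yB)+2p(\lambda)K=0.\tag{1.5}$$
For $p=0$ these are the stationary Korteweg–de Vries equations. For $p\neq0$ they are the string equations, which include the first Painlevé equation (see [AK]). We prove the following.

(a) *$R$ is holonomic if and only if $K$ is integrable* (Theorem 3.1). The only rational solutions are the projective transforms of the powers $y^m$ (Corollary 3.1).

(b) *If $V$ has no primitive in the field $\mathbb C(V,V',V'',\dots)$, then $R$ is differentially algebraic only when it is holonomic.* Theorem 4.1 proves this under a weaker hypothesis.

(c) *For a polytropic gas with any exponent $\gamma>1$, $R$ is not differentially algebraic* (Theorem 5.1).

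(d) *For polynomial $K$, $R$ is differentially algebraic if and only if $K=c(y-y_1)^m$* (Theorem 6.1).

The linear classification is thus complete. The nonlinear one remains open for those non-polynomial $K$ that fail the hypothesis of Theorem 4.1.

Section 2 expands $R$ along a characteristic, and Section 3 treats linear equations. Section 4 contains the main new step: an algebraic deformation introduces a large parameter, and the saddle point method then carries nonlinear equations across the Laplace transform. Sections 5 and 6 deal with the gas and with polynomials.

We close with a word on earlier work. The formulas of [BG] have predecessors in the work of Germain, Bader and Leray. They have been extended to higher dimensions and to all powers $y^m$ [BC, Y]. Explicit Riemann functions are collected in [C, Z], and gas dynamicists replaced the true gas by solvable models [B, TT]. The closest classifications known to us concern much narrower properties: a prescribed form of $R$ [W], termination of the Hadamard series [I], and bispectrality [DG]. We know of no earlier proof that a Riemann function is not differentially algebraic. Ideas borrowed from differential Galois theory and from resurgence are credited where they occur.

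## 2. The Riemann Function along a Characteristic

Let $\mathcal M$ be the field of meromorphic functions of $z$ on our disc, and let $k=\mathbb C(V,V',V'',\dots)\subset\mathcal M$. Put $\lambda=\xi^2$ and consider
$$\psi''=(V+\xi^2)\psi.\tag{2.1}$$
Its Riccati equation $\ell'+\ell^2=V+\xi^2$ has the familiar formal solutions
$$\ell_\pm=\pm q-\frac{q'}{2q},\qquad q=\xi+\sum_{n\ge1}q_n\xi^{1-2n},$$
where the $q_n$ are differential polynomials in $V$ and $q_1=V/2$.

There are no other solutions in Puiseux series in $1/\xi$. Indeed, any solution begins with $\pm\xi$. Two solutions with the same first term satisfy $(\ell_1-\ell_2)'=-(\ell_1+\ell_2)(\ell_1-\ell_2)$, and comparing degrees gives $\ell_1=\ell_2$.

The formal solutions $\psi_\pm=q^{-1/2}\exp(\pm\int^z q)$ of (2.1) have Wronskian $2$.

Set $s=t-z+z_0$ and write
$$R=\sum_{n\ge0}u_n(z,z_0)\frac{s^n}{n!},\qquad U=\sum_{n\ge0}u_n(z,z_0)\xi^{-n}.$$
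Thus $R=\mathcal BU$, where $\mathcal B\xi^{-n}=s^n/n!$. The following formula is classical.

**Proposition 2.1.** *We have*
$$U=\frac{\xi}{\sqrt{q(z)q(z_0)}}\exp\Big(-\sum_{n\ge1}\xi^{1-2n}\int_{z_0}^zq_n\Big)=\xi e^{\xi(z-z_0)}\psi_-(z)\psi_+(z_0).\tag{2.2}$$

**Proof.** The equation for $R$ gives $u_0=1$ and $2u_{n+1}'=u_n''-Vu_n$. Hence $e^{-\xi z}U$ solves (2.1), and $U_z/U=\ell_-(z)+\xi$. By reciprocity and evenness in $t$, we have $R(t,z,z_0)=R(t,z_0,z)$. The equation in $z_0$ therefore gives $U_{z_0}/U=\ell_+(z_0)-\xi$.

On $z=z_0$ the same symmetry gives $R_z=R_{z_0}$, that is, $U_z-U_{z_0}=2\xi(U-1)$. Thus $U=\xi/q$ there, and (2.2) follows. $\Box$

Our two properties make sense for formal series with coefficients in any field $E$ of characteristic zero, regarded as constants.

**Lemma 2.1.** *Let $f$ be a power series, in $s$ or in $1/\xi$, with coefficients $c_n\in E$. Consider either property.*

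*(i) It does not depend on the field $E$ containing the $c_n$. It is preserved when a homomorphism from $\mathbb Q[c_0,c_1,\dots]$ to a field is applied to the coefficients.*

*(ii) Let the $c_n$ be holomorphic functions on a connected manifold. If the property holds at all points of a nonempty open set (or, in dimension one, of an uncountable set), then it holds at every point and over the field of meromorphic functions.*

**Proof.** An equation of order and degree at most $N$ is a linear dependence among finitely many series whose coefficients are polynomials over $\mathbb Q$ in the $c_n$. It exists exactly when all maximal minors of their coefficient matrix vanish. This proves (i). In (ii), Baire's theorem or the identity theorem gives one $N$ for which these minors vanish identically. $\Box$

**Remarks.** 1) By (2.2) the minors continue analytically along the diagonal, so the choice of disc is immaterial. If $R$ is not differentially algebraic, then for all but countably many $z_0$, the function $R(\cdot,z,z_0)$ is differentially algebraic for at most countably many $z$.

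2) Let $K$ be real and $K(y_0)>0$. Near $(x_0,y_0)$, every fundamental solution relative to that point equals $c\rho^{-1}R\log(t^2-(z-z_0)^2)$ plus an analytic function, with $c\neq0$. On a nearby horizontal line, two of its branches differ by a nonzero multiple of $R$. So if it is differentially algebraic on that line, $R$ is too. Our negative results therefore apply to all these fundamental solutions.

## 3. Fundamental Solutions Satisfying Linear Equations

We begin with an algebraic fact. It belongs to the parameterized Galois theory of Cassidy and Singer, where (1.4) is the known condition for isomonodromy [CS, D]. We give a direct proof.

**Proposition 3.1.** *Suppose that, for some $z_0$, $U$ is differentially algebraic in $\xi$ over $\mathcal M$. Then (1.4) has a solution with $0\ne b\in k[\lambda]$, and the coefficients of $B=b/\rho^2$ are holomorphic in $\Omega$.*

**Proof.** 1. *Reduction to the Riccati equation.* Take an equation for $U$ of least order, and then of least degree. Differentiating it in $z$ gives a nontrivial linear equation for $U_z$ with differentially algebraic coefficients. Thus $\ell_-=U_z/U-\xi$ is differentially algebraic over $\mathcal M$, and by Lemma 2.1 over $k$. Only this fact is used below.

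Put $F=F_{-1}=k(\lambda)$ and $F_n=F(X_0,\dots,X_n)$. Extend $d/dz$ to a derivation $D$ by $D\lambda=0$ and
$$DX_0=V+\lambda-X_0^2,\qquad DX_n=-2X_0X_n+\beta_n\quad(n\ge1),$$
where $\beta_1=1$ and $\beta_n=-\sum_{0<j<n}\binom njX_jX_{n-j}$ for $n\ge2$. The substitution $X_j\mapsto\partial_\lambda^j\ell_-$ commutes with the derivations and has a nonzero kernel.

Call $n$ *special* if some monic irreducible $\Pi\in F_{n-1}[X_n]$ divides $D\Pi$. The first index at which the substitution fails to be injective is special. Let $n$ be the least special index.

For $m<n$, $D$ raises by one the order of every pole in $X_m$. Hence:

(∗) If $f\in F_m$ and $Df=\alpha f+\beta$ with $\alpha,\beta\in F_{m-1}[X_m]$, then $f$ is a polynomial in $X_m$.

(∗∗) If $f\in F_{n-1}$ and $Df=cX_0f$ with $c\in\mathbb C^*$, then $f=0$.

For (∗∗), suppose $f\ne0$ and apply (∗) repeatedly to $f$ and $1/f$. This gives $f\in F$, which is impossible.

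If $n\geq1$, the mean of the roots of $\Pi$ is an element $f\in F_{n-1}$ with
$$Df=-2X_0f+\beta_n.\tag{3.1}$$

2. *The case $n\ge2$ does not occur.* Write $\partial_m=\partial/\partial X_m$. On $F_m$ we have $\partial_mD=D\partial_m-2X_0\partial_m$. By (3.1), $g=-\partial_{n-1}f/2n$ satisfies $Dg=X_1$.

If $g\in F_m$ with $2\le m<n$, then $D\partial_mg=2X_0\partial_mg$, so $\partial_mg=0$ by (∗∗). Hence $g\in F_1$.

Now $h=\partial_1g$ satisfies $Dh=2X_0h+1$, and $D\partial_1h=4X_0\partial_1h$. By (∗∗) and (∗), $h$ is a nonzero polynomial in $X_0$ over $F$, say of degree $d$. The coefficient of $X_0^{d+1}$ gives $-d=2$, a contradiction.

3. *The case $n=1$.* By (∗) and (3.1), $f$ is a polynomial in $X_0$, necessarily of degree $2$. Let $b$ be its leading coefficient. Comparing coefficients gives
$$f=bX_0^2-b'X_0+\tfrac12b''-(V+\lambda)b,\qquad b'''=4(V+\lambda)b'+2V'b+2.$$
If a monic irreducible $\pi\in k[\lambda]$ is not in $\mathbb C[\lambda]$, then $\pi\nmid\pi'$. The last equation then excludes a pole of $b$ at $\pi$. Thus the denominator $p$ of $b$ lies in $\mathbb C[\lambda]$, and $pb$ solves (1.4).

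4. *The case $n=0$.* The roots of $\Pi$, expanded as Puiseux series over $\bar k$, solve the Riccati equation. Since $\xi\mapsto-\xi$ fixes $F$ and interchanges $\ell_\pm$, we have $\Pi=(X_0-\ell_+)(X_0-\ell_-)$. Hence $q^2\in F$.

The product $g=\psi_+\psi_-=1/q$ solves (1.4) with $p=0$. Factor $g^2=\prod\pi^{e_\pi}$ into monic irreducibles. At a factor $\pi\notin\mathbb C[\lambda]$, the quotient $g'''/g$ has a triple pole unless $e_\pi/2\in\{0,1,2\}$, while $g'/g$ has at most a simple pole. Therefore $b=\prod_{\pi\notin\mathbb C[\lambda]}\pi^{e_\pi/2}$ is a polynomial. It solves (1.4) with $p=0$, because $b'/b=g'/g$.

5. *Holomorphy.* Write $B=\sum B_j\lambda^j$, $p=\sum p_j\lambda^j$ and $B_{-1}=0$. Equation (1.5) becomes
$$\partial_y^3B_j=-4K\partial_yB_{j-1}-2K_yB_{j-1}-2p_jK.\tag{3.2}$$
By induction, every $B_j$ is holomorphic in $\Omega$. $\Box$

**Theorem 3.1.** *$R$ is holonomic if and only if $K$ is integrable.*

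**Proof.** 1. A series is holonomic exactly when its coefficients satisfy a linear recurrence with polynomial coefficients. Multiplication or division by $n!$ preserves this property. So $R$ is holonomic if and only if $U$ is. Necessity now follows from Lemma 2.1 and Proposition 3.1.

2. Suppose (1.4) holds with $p\ne0$. For a solution $\psi$ of (2.1), put $\chi=b\psi'-\frac12b'\psi$. Then
$$\chi'=\tfrac12b'\psi'+\big((V+\lambda)b-\tfrac12b''\big)\psi,\qquad \chi''-(V+\lambda)\chi=-p\psi.$$
Hence $\psi\mapsto\psi_\lambda+\chi/p$ takes solutions to solutions. By uniqueness for the Riccati equation, it multiplies $\psi_\pm$ by series $c_\pm(\xi)$ independent of $z$. The matrix taking $(\psi,\psi')$ to $(\chi,\chi')$ has trace zero, and the Wronskian is independent of $\lambda$. Therefore $c_++c_-=0$.

It follows that the four products $\psi_-^{(i)}(z)\psi_+^{(j)}(z_0)$, $i,j\in\{0,1\}$, satisfy a linear differential system in $\lambda$ with rational coefficients. By (2.2), $U$ is holonomic.

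3. Suppose $p=0$. Then $b$ has constant leading coefficient, and
$$\Delta=\tfrac14b'^2-\tfrac12bb''+(V+\lambda)b^2$$
is a polynomial in $\lambda$ of odd degree, independent of $z$. One checks that $\ell_\pm=(b'/2\pm\sqrt\Delta)/b$, so our series converge for large $\xi$.

The solution $\psi=\exp\int_{z_0}^z\ell_-$ has Cauchy data $(1,\ell_-(z_0))$. It is therefore meromorphic on the normalization of the affine curve $w^2=\Delta(\lambda)$. At infinity it is $e^{-\xi(z-z_0)}$ times a convergent series. Thus $\psi_\lambda/\psi$ is meromorphic on the compact curve. So $U_\xi/U$ is algebraic, and $U$ is holonomic. $\Box$

**Corollary 3.1.** *For rational $K$, $R$ is holonomic if and only if*
$$K=\frac{(a_1y+a_2)^m}{(a_3y+a_4)^{m+4}},\qquad m\in\mathbb Z,\quad a_1a_4\ne a_2a_3.\tag{3.3}$$

**Proof.** Under Möbius changes of $y$, let $K\,dy^2$ transform as a quadratic differential. Then $z$, $V$ and the vector field $B\partial_y=b\partial_z$ are unchanged. The functions (3.3) are the transforms of $cy^m$, for which $B=y$ and $p=-(m+2)\lambda$ solve (1.5).

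Conversely, Proposition 3.1 gives $B_j\in\mathbb C(y,\sqrt{-K})$. By (3.2) and induction, each $B_j$ is rational, since its irrational part has third derivative zero.

Fix a generic $\lambda$. Suppose that $B\partial_y$ has a pole, which we move to $y=0$. Let $B$ have order $e<0$ there, and let $K\sim cy^d$. If $d>-2$, the first term of (1.5) is strictly the most singular. If $d<-2$, the second is, because $2e+d\ne0$. If $d=-2$, cancellation requires $e(e-2)+4\lambda c=0$, which fails for generic $\lambda$.

So $B\partial_y$ is holomorphic on the sphere. After a Möbius change, $B$ is a multiple of $y$ or a constant. Equation (1.5) gives $K_y/K=\text{const}/y$ in the first case and $K_y/K=\text{const}$ in the second. Since $K$ is rational, $K=cy^m$. $\Box$

In gas dynamics $x$ is an angle, so it is natural to allow exponentials among the coefficients. This adds one family.

**Theorem 3.2.** *The following are equivalent.*

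*(i) For $(z,z_0)$ in an open set, $R$ satisfies nontrivial linear equations in $t$ with coefficients in a fixed ring $\mathbb C[t,e^{\alpha_1t},\dots,e^{\alpha_rt}]$.*

*(ii) Either $K$ is integrable, or for some $\omega\ne0$ a matrix $A\in GL_2(\mathcal M(\xi))$ takes the solutions $(\psi,\psi')$ of (2.1) to those with $\xi+\omega$ in place of $\xi$.*

**Proof.** Under $R\mapsto U/\xi$, and modulo polynomials in $\xi$, the operators $\partial_s$, $s$ and $e^{-\omega s}$ become $\xi$, $-\partial_\xi$ and the shift by $\omega$.

Assume (i), with $K$ not integrable. Fix $z_0$ and put $\psi=e^{-\xi z}U/\xi$. The proof of Lemma 2.1 gives an equation over $\mathcal M$. Transform it, and differentiate in $\xi$ to remove the polynomial term. We obtain
$$\sum_lL_l[\psi(\xi+\omega_l)]=0,$$
with distinct $\omega_l$ and nonzero $L_l\in\mathcal M(\xi)[\partial_\xi]$. No summand vanishes, by Proposition 3.1.

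Let $E_l$ be the $\partial_z$-module over $\mathcal M(\xi)$ defined by (2.1) with parameter $\xi+\omega_l$. It is irreducible, since otherwise $\ell_\pm$ would be rational in $\xi$ and $K$ would be integrable. The $l$-th summand lies in a finite-dimensional module all of whose composition factors are $E_l$. By the Jordan–Hölder theorem, two of the $E_l$ are isomorphic. This is (ii).

Conversely, the integrable case is Theorem 3.1. In the other case $A$ takes $\psi_\pm(\xi)$ to $c_\pm(\xi)\psi_\pm(\xi+\omega)$, and the Wronskians give $c_+c_-=\det A$. The four products used above therefore satisfy a rational difference system. Hence $U$ satisfies a linear difference equation, which gives (i). $\Box$

**Remarks.** 1) For $b=\lambda-V/2$ and constant $p$, equation (1.4) integrates to $V''=3V^2-4pz+c$. This is Weierstrass's equation if $p=0$ and the first Painlevé equation otherwise. Every $V$ comes from some $K$: solve $\rho''=V\rho$ and use (1.2).

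2) A change of characteristic variables in (1.3) gives, for $V=\beta(\beta-1)/\sinh^2z$,
$$R=F\Big(\beta,1-\beta;1;\frac{\cosh t-\cosh(z-z_0)}{2\sinh z\sinh z_0}\Big).\tag{3.4}$$
For $\beta\notin\mathbb Z$ this has infinitely many singular points, so it is not holonomic. It belongs to the second family of Theorem 3.2.

## 4. Fundamental Solutions Satisfying Nonlinear Equations

Call $K$ *dispersive* if at least one $q_n$ has no primitive in $k$. For algebraic $K$, it suffices that one of the differentials $q_n\,dz$ have a nonzero period.

**Theorem 4.1.** *Let $K$ be dispersive. If $R(\cdot,z,z_0)$ is differentially algebraic for one $z_0$ and uncountably many $z$, then $K$ is integrable, with $b\in k[\lambda]$. In particular, $R$ is differentially algebraic if and only if it is holonomic.*

Example (3.4) shows that the hypothesis cannot be dropped. The difficulty is that $\mathcal B$ does not respect products. The following lemma overcomes it.

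**Lemma 4.1.** *Let $E$ be a field of characteristic zero and $\sigma$ an indeterminate. Let $U\in1+\xi^{-1}E[[\xi^{-1}]]$ and $0\ne P\in\xi^{-1}E[[\xi^{-1}]]$. If $f=\mathcal B(e^{\sigma P}U)$ is differentially algebraic in $s$ over $E(\sigma)$, then $U$ is differentially algebraic in $\xi$ over $E$.*

**Proof of lemma.** 1. *Scaling.* The coefficients generate a countable field, so by Lemma 2.1 we may take $E=\mathbb C$. Rescale $\sigma$ so that $P=\xi^{-d}/d+\cdots$. Put
$$P_\epsilon(\eta)=\epsilon^{-d}P(\eta/\epsilon),\qquad U_\epsilon(\eta)=U(\eta/\epsilon).$$
These are power series in $\epsilon$ with coefficients in $\mathbb C[1/\eta]$.

A monomial $\sigma^as^n$ occurs in $f$ only if $n\ge ad$. We may therefore substitute $\sigma=\epsilon^{-d}\kappa$ and $s=\epsilon\kappa v$, which gives
$$f=\sum_{j\ge0}\epsilon^jf_j(v,\kappa)=\frac1{2\pi i}\oint_{|\eta|=1}e^{\kappa(v\eta+P_\epsilon(\eta))}U_\epsilon(\eta)\frac{d\eta}\eta.\tag{4.1}$$
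Here the integrand is expanded in $\epsilon$, and each $f_j$ is entire. By hypothesis $Q[f]=0$, where $Q$ is a nonzero differential polynomial with respect to $v$, with coefficients in $\mathbb C[\epsilon,\kappa,v]$.

2. *The saddle point.* At $(\epsilon,v)=(0,1)$ the phase is $\eta+\eta^{-d}/d$. On the unit circle its real part has a unique maximum, at the nondegenerate critical point $\eta=1$.

Truncate $P$ and $U$ for the moment. As $\kappa\to+\infty$, the saddle point method gives, uniformly in a complex neighborhood of $(0,1)$,
$$f\sim\hat f=\kappa^{-1/2}e^{\kappa\Phi}(A_0+A_1\kappa^{-1}+\cdots).\tag{4.2}$$
Here $\eta_*(v,\epsilon)$ is the critical point, and
$$v+\partial_\eta P_\epsilon(\eta_*)=0,\qquad\Phi=v\eta_*+P_\epsilon(\eta_*),\qquad A_0=\frac{U_\epsilon(\eta_*)}{\eta_*\sqrt{2\pi\,\partial_\eta^2P_\epsilon(\eta_*)}}.$$
By Cauchy's formula, (4.2) may be differentiated in $\epsilon$ and $v$. The coefficient of $\epsilon^j$ on each side is independent of the truncation once this is long enough.

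Thus, without truncation, $\eta_*$, $\Phi$ and the $A_i$ are well defined in $\mathcal O[[\epsilon]]$, where $\mathcal O$ is the ring of holomorphic germs at $v=1$. The coefficient of $\epsilon^j$ in $\hat f$ is the asymptotic expansion of $f_j$. It has the form $\kappa^{-1/2}e^{\kappa\Phi_0}$ times a Laurent series in $1/\kappa$, where $\Phi_0=\Phi|_{\epsilon=0}$.

Since $\operatorname{Re}\Phi_0>0$, in each coefficient of $Q[f]=0$ the terms of lower degree in $f$ are exponentially negligible. So the homogeneous part of $Q$ of highest degree annihilates $\hat f$. Dividing by a power of $\hat f$, we obtain a nontrivial algebraic differential equation over $\mathbb C[\epsilon,\kappa,v]$ for
$$L=\frac{\partial_v\hat f}{\hat f}=\kappa\eta_*+\frac{\partial_vA_0}{A_0}+O(\kappa^{-1})\in\mathcal O[[\epsilon]]((\kappa^{-1})).$$

3. *Conclusion.* Write this as an equation for $L/\kappa$, normalized to be a polynomial in $1/\kappa$ not divisible by $1/\kappa$. Setting $1/\kappa=0$ shows that $\eta_*$ is differentially algebraic in $v$ over $\mathbb C(\epsilon)$. Then $L-\kappa\eta_*$ is differentially algebraic, and the same argument applies to its first coefficient $\partial_vA_0/A_0$. Hence $A_0$ is differentially algebraic. Since $\partial_\eta^2P_\epsilon(\eta_*)=-1/\partial_v\eta_*$, so is $U_\epsilon(\eta_*)$.

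By the chain rule, all the series $(\partial_\xi^iU)(\eta_*/\epsilon)$ lie in one field of finite transcendence degree over $\mathbb C$. The substitution $1/\xi\mapsto\epsilon/\eta_*$ is injective, so $U$ is differentially algebraic. $\Box$

**Proof of Theorem 4.1.** By Lemma 2.1, $\mathcal BU$ is differentially algebraic over $\mathcal M$. Put $I_n=\int_{z_0}^zq_n$. Choose a maximal set $J$ of indices such that the $q_j$, $j\in J$, are linearly independent over $\mathbb C$ modulo derivatives of elements of $k$. By hypothesis $J\neq\emptyset$.

Ostrowski's theorem [K] states that primitives of elements of $k$, in an extension with the same constants, are algebraically independent over $k$ unless a nontrivial constant linear combination of them lies in $k$. So the $I_j$, $j\in J$, are algebraically independent over $k$. Each $I_n$ is a constant linear combination of them plus an element of $k$.

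Fix $j_0\in J$. Consider the $k$-homomorphism of $k[I_j:j\in J]$ that sends $I_{j_0}$ to $I_{j_0}-\sigma$ and fixes the other generators. It sends each $I_n$ to $I_n-c_n\sigma$, with $c_n\in\mathbb C$ and $c_{j_0}=1$. By (2.2) it sends $U$ to $e^{\sigma P}U$, where $P=\sum c_n\xi^{1-2n}\ne0$.

By Lemma 2.1, $\mathcal B(e^{\sigma P}U)$ is differentially algebraic over $\mathcal M(\sigma)$. Lemma 4.1, Proposition 3.1 and Theorem 3.1 complete the proof. $\Box$

## 5. The Polytropic Gas and Rational Coefficients

Consider a gas with adiabatic exponent $\gamma>1$. Let $\alpha=1/(\gamma-1)$, and let $\tau\in(0,1)$ be the squared speed divided by its maximum. The stream function satisfies $\mathcal T_Ku=0$, where $x$ is the flow angle and [B]
$$dy=-\frac{(1-\tau)^\alpha}{2\tau}\,d\tau,\qquad K=\frac{1-(2\alpha+1)\tau}{(1-\tau)^{2\alpha+1}}.\tag{5.1}$$

**Theorem 5.1.** *Let $K$ be given by (5.1), and let the pole be any point off the sonic line. For all but countably many $z$ near $z_0$, the function $R(\cdot,z,z_0)$ satisfies no algebraic differential equation.*

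**Proof.** We have
$$dz=\sqrt{\frac{(2\alpha+1)\tau-1}{1-\tau}}\;\frac{d\tau}{2\tau}.$$
The function field generated by $\tau$ and this square root is stable under $d/dz$. It contains $\rho'/\rho=K'/4K$, and hence contains $k$.

At either point over $\tau=\infty$, $dz$ has a simple pole, and $\rho'/\rho$ takes one of the values $\pm i\alpha/\sqrt{2\alpha+1}$. So $V=(\rho'/\rho)'+(\rho'/\rho)^2$ takes the value $-1/(\gamma^2-1)$. Thus $V\,dz$ and $dz$ both have nonzero residues. It follows that $K$ is dispersive and that $1$ has no primitive in $k$.

Suppose the assertion fails. Theorem 4.1 gives a solution $b=b_N\lambda^N+\cdots\in k[\lambda]$ of (1.4), with $b_N\neq0$. The coefficient of $\lambda^{N+1}$ gives $2b_N'=-p_{N+1}$. Hence $p_{N+1}=0$ and $b_N$ is constant. But then $B_N=b_N(-K)^{-1/2}$ is singular at the sonic point $\tau=1/(2\alpha+1)$, contrary to (3.2). $\Box$

For rational $K$, dispersion can often be read off from the poles of $K\,dy^2$ on the sphere.

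**Proposition 5.1.** *Let $K$ be rational.*

*(i) If $K\,dy^2$ has a double pole, or has only simple poles, then $K$ is dispersive. In that case $R$ is differentially algebraic only for the functions (3.3).*

*(ii) If $K$ is a non-dispersive polynomial of degree $m$ with at least two distinct zeros, then $m$ is even, and the coefficient of $1/y$ in the expansion of $\sqrt K$ at infinity is nonzero.*

**Proof.** If $K\sim cy^d$ at $y=0$, then by (1.2)
$$V=\frac{d(d+4)}{16c}\,y^{-d-2}+O(y^{-d-1}).$$
For $d=-2$, $V\,dz$ has a nonzero residue, so $K$ is dispersive.

Suppose $K$ is not dispersive. Then $V\,dz=d(f\sqrt{-K})$ with $f$ rational, that is, $f_y+fK_y/2K=V$. This equation shows that, at a point of order $d\ge-1$, the rational form $f\sqrt{-K}\,dz=-fK\,dy$ has residue
$$\nu(d)=\frac{d(d+4)}{8(d+2)}.$$
The function $\nu$ is strictly concave for $d>-2$, with $\nu(0)=0$ and $\nu(d)\le d/4$.

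If all poles are simple, the orders add up to $-4$. The residues then add up to at most $-1$, contrary to the residue theorem. With Theorem 4.1 and Corollary 3.1, this proves (i).

In (ii), the same equation gives, at infinity,
$$-fK=C\sqrt K+\nu(m)/y+O(y^{-2}),$$
where $C$ is constant and vanishes if $m$ is odd. The coefficient of $1/y$ must equal $\sum\nu(d_i)$, where the $d_i$ are the multiplicities of the zeros. By concavity $\sum\nu(d_i)>\nu(m)$, and (ii) follows. $\Box$

**Remark.** The weights $d(d+4)/(d+2)$ are familiar from the geometry of quadratic differentials [EKZ].

## 6. Fundamental Solutions for Polynomial Coefficients

The polynomials left over by Proposition 5.1, such as $y^2-1$, require a study of $R$ as $t\to+\infty$. We use the following lemma, whose idea comes from Écalle's bridge equation [E].

**Lemma 6.1.** *Let $n\ge1$, and let $\sum_{j\ge0}h_j\mu^j$ converge near $0$ and extend meromorphically to $\mathbb C$. If the formal series*
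$$\hat H=\sum_{j\ge0} h_j\,\Gamma(1+j/n)\,t^{-1-j/n}$$
*is differentially algebraic, then the extension has finitely many poles.*

**Proof.** 1. Put $h(\zeta)=\sum h_j\zeta^{j/n}$, and suppose it has infinitely many poles. After a rotation, infinitely many of them, $\zeta_1,\zeta_2,\dots$, lie between two pole-free rays $\arg\zeta=\theta_1,\theta_2$ with $|\theta_i|\le\pi/4$.

Let $Q$ be a nonzero differential polynomial over $\mathbb C[1/t]$ that annihilates $\hat H$ and has least total degree $D$. For $M$ different from all $|\zeta_l|$, put
$$H_i(t)=\int_0^{Me^{\mathrm i\theta_i}}h(\zeta)e^{-t\zeta}\,d\zeta,\qquad i=1,2.$$
By Watson's lemma, $H_i\sim\hat H$ as $t\to+\infty$, with all derivatives.

The function $t^{-1}Q[H_i]$ is the Laplace transform, along the ray, of a sum of convolution products of polynomial growth. This sum is analytic for $0<|\zeta|<M$. It vanishes near $0$, because its convergent Puiseux series corresponds to $t^{-1}Q[\hat H]=0$. So it vanishes for $|\zeta|<M$, and
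$$Q[H_i]=O(e^{-Mt/2}).\tag{6.1}$$

2. By the residue theorem,
$$H_1-H_2=\sum_{|\zeta_l|<M}r_l(t)e^{-\zeta_lt}+O(e^{-Mt/2}),$$
with nonzero polynomials $r_l$, and this relation may be differentiated. Expand formally
$$Q\Big[X+\sum_lr_le^{-\zeta_lt}\Big]-Q[X]=\sum_\omega e^{-\omega t}Q_\omega[X].\tag{6.2}$$
Here $\omega$ runs over nonempty finite sums of the $\zeta_l$, and only finitely many have real part below a given bound. Each $Q_\omega$ has coefficients in $\mathbb C[t,1/t]$ and degree less than $D$.

Suppose some $Q_\omega\ne0$. Let $a$ be the least real part of such an $\omega$, and take $M>3a$. By (6.1),
$$\sum_{\operatorname{Re}\omega=a}e^{-\mathrm it\operatorname{Im}\omega}Q_\omega[H_2]$$
is exponentially small. By minimality of $D$, $Q_\omega[\hat H]\ne0$ whenever $Q_\omega\ne0$. The leading power of $t$ then gives a nonzero trigonometric polynomial that tends to zero, which is impossible.

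3. Hence (6.2) vanishes identically. Let $Q_D$ be the part of $Q$ of degree $D$. The terms of degree $D-1$ give
$$\sum_j\frac{\partial Q_D}{\partial X^{(j)}}\,\partial_t^j\big(r_le^{-\zeta_lt}\big)=0\qquad\text{for every }l.$$
The coefficient of a suitable monomial in $X$ and its derivatives is then a nontrivial linear differential equation with infinitely many independent solutions. This is a contradiction. $\Box$

**Theorem 6.1.** *For a polynomial $K$, $R$ is differentially algebraic if and only if $K=c(y-y_1)^m$.*

**Proof.** 1. *Reductions.* Sufficiency is (1.3). Suppose that $R$ is differentially algebraic and that $K$ has at least two distinct zeros. By Corollary 3.1 and Theorem 4.1, $K$ is not dispersive. By Proposition 5.1, its degree is $m=2n-2$, and at infinity
$$\sqrt{-K}=Z_y+r/y+O(y^{-2}),\qquad r\ne0,$$
where $Z$ is a polynomial with $Z(0)=0$. By Lemma 2.1, $R(\cdot,z,z)$ is differentially algebraic at every point where $K\neq0$.

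A *trajectory* is a maximal curve on which $dz$ is real. After complex rescalings of $x$ and $y$, we may assume that $-K$ is monic and that no trajectory joins two zeros. The trajectories issuing from the zeros then cut the plane into regions that $z$ maps onto half-planes and horizontal strips [St, Ch. III].

Since $r\ne0$, some zero has odd multiplicity. The other zeros have odd total multiplicity and lie beyond the strips adjacent to this one. Hence one of these strips contains a trajectory $\Gamma$ with an odd number of zeros on each side, counted with multiplicity.

Along $\Gamma$, $z$ runs over $\mathbb R$. By the parity just obtained, $z\sim y^n/n$ at one end and $z\sim-y^n/n$ at the other. Put $\omega=e^{2\pi i/n}$. After rotating $y$ by a $2n$-th root of unity, the end $z\to+\infty$ has direction $1$, and the other end has direction $\omega^a$ for some integer $a$.

2. *The Green function.* Put $\xi=\mu^n$ and consider $\phi_{yy}+\xi^2K\phi=0$. In the variable $Y=\mu y$, this says that $\phi_{YY}/\phi$ is a monic polynomial of degree $m$ whose coefficients are polynomials in $\mu$.

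By Sibuya's theorem [S, Theorem 6.1], such an equation has a solution that is entire in $Y$ and in the coefficients and has the normalized decaying asymptotic form in $|\arg Y|<\pi/(m+2)$. In our variables, this is an entire function $\phi(y,\mu)$ such that, for $\mu\ne0$,
$$\phi\sim(\mu y)^{-m/4-r\xi}e^{-\xi Z(y)}\qquad\big(y\to\infty,\ |\arg\mu y|<\pi/2n\big).\tag{6.3}$$
The functions $\phi_l=\phi(y,\omega^{-l}\mu)$, $l\in\mathbb Z/n$, solve the same equation. Define
$$W(\mu)=\phi_0\,\partial_y\phi_a-\phi_a\,\partial_y\phi_0,\qquad G(y,\mu)=\frac{\phi_0\phi_a}{W}.$$

We use the standard Liouville–Green estimate. Take a path to infinity on which $\operatorname{Re}\xi z$ increases and $\int|V||dz|\le C$. Iterating
$$g(z)=1+\int_z^\infty\frac{1-e^{-2\xi(w-z)}}{2\xi}V(w)g(w)\,dw$$
gives a solution $e^{-\xi z}g$ of (2.1) with
$$g=1+O(1/\xi),\qquad g'=O(1)\qquad(|\xi|\ge1).\tag{6.4}$$

Here $V=O(z^{-2})$ at infinity. Fix a point of $\Gamma$. The real $z$-line, turned about this point through a small angle $\pm\delta$, still lifts to a curve that avoids the zeros of $K$. Apply (6.4) at both ends of these curves. The decaying solutions are multiples of $\rho\phi_0$ and $\rho\phi_a$, so $W\not\equiv0$ and
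$$2\rho^2G=\xi^{-1}\big(1+O(1/\xi)\big)\qquad\big(\xi\to\infty,\ |\arg\xi|<\tfrac\pi2+\delta\big),\tag{6.5}$$
with the principal value of $\mu=\xi^{1/n}$.

3. *$G$ has infinitely many poles.* Apply (6.4) on the ray $\mu y>0$, $|y|\ge C_0$, with $C_0$ large and fixed. Then apply Gronwall's inequality on $|y|\le C_0$. Together with (6.3), this bounds $\phi$ and $\phi_y$ at $y=0$ by $\exp(C|\mu|^n\log|\mu|)$ for large $|\mu|$. So $W$ is entire of finite order.

For $\mu>0$, (6.3) shows that each of $\rho\phi_0$, $\rho\phi_a$ is the corresponding solution (6.4) on $\Gamma$ multiplied by a factor of the form $\mu^{-m/4-r\xi}e^{c_1\xi+c_2}$. Hence a continuous branch of the logarithm satisfies
$$\log W=-2r\mu^n\log\mu+O(\mu^n)\qquad(\mu\to+\infty).$$
If $W$ had finitely many zeros, Hadamard's theorem would make $\log W$ a polynomial plus $O(\log\mu)$. This is impossible, since $r\ne0$.

Now fix $y\in\Gamma$ such that $\phi_0\phi_a\ne0$ at every nonzero zero of $W$. Only countably many $y$ are excluded. Then $G(\mu)=G(y,\mu)$ has infinitely many poles.

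4. *The behavior of $R$ for large $t$.* Since $V$ is bounded on $\Gamma$, successive approximations define $R$ for all real $t\ge|z-z_0|$, with $|R|\le e^{Ct}$. The restriction of $R/2$ to this angle is the retarded fundamental solution of $\partial_t^2-\partial_z^2+V$. Its Laplace transform is the decaying Green function of (2.1). Thus, for large $\xi>0$,
$$\int_0^\infty e^{-\xi t}R(t,z,z)\,dt=2\rho^2G.$$

By (6.5), we may invert this along two pole-free rays $\arg\xi=\pm\theta$, with $\pi/2<\theta<\pi/2+\delta$, joined by a large arc. In particular $R(t,z,z)$ is analytic for $t>0$, so its differential equation persists there.

Shrink the arc to a small one. This crosses finitely many poles, whose contribution is an exponential polynomial. The remaining loop integral is therefore differentially algebraic, and so is its asymptotic expansion as $t\to+\infty$. If $G=\sum g_j\mu^j$ near $0$, Hankel's formula shows that this expansion is
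$$2\rho^2\sum_j\frac{g_j}{\Gamma(-j/n)}\,t^{-1-j/n}.$$

Apart from the constant factor and finitely many terms with $j<0$, this is the series of Lemma 6.1 with $h_j=-g_j\sin(\pi j/n)/\pi$. These $h_j$ are the coefficients of
$$\frac1{2\pi i}\big[G(e^{-\pi i/n}\mu)-G(e^{\pi i/n}\mu)\big].$$
By the lemma, this function has finitely many poles. Hence so does $G_l-G_0$ for every $l$, where $G_l(\mu)=G(\omega^{-l}\mu)$.

5. *The contradiction.* By definition,
$$\frac1{G_l}=\frac{\partial_y\phi_{l+a}}{\phi_{l+a}}-\frac{\partial_y\phi_l}{\phi_l},\qquad\text{so}\qquad\sum_{l\in\mathbb Z/n}\frac{G_0}{G_l}=0.$$
By steps 3 and 4, $G_0$ has a pole at which all the differences $G_l-G_0$ are regular. There every ratio $G_0/G_l$ tends to $1$, so the sum tends to $n\neq0$. This contradiction proves the theorem. $\Box$
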